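\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fP}{{\mathfrak P}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\length}{\operatorname{length}}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}

\begin{document}

\title[Five-Cycles of Quadratic Polynomials]{Five-Cycles of Quadratic Polynomials and \\ a $2$-Descent by Hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Flynn, Poonen and Schaefer proved that no quadratic polynomial over $\Q$ has a rational point of exact period~$5$.
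Their proof rests on a computer-assisted $2$-descent on the Jacobian of a genus~$2$ curve.
We give a short proof that can be checked entirely by hand.
The curve is obtained directly from the cycle, using a ratio of two sums of squares as a coordinate.
The descent uses no local images and no fundamental units: a root of the defining sextic is $-\theta^2$, where $\theta$ generates the ring of integers, and differentiation with respect to $\theta$ modulo~$2$ replaces the local computations.
A known $3$-adic argument finishes the proof.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Let $g(z) \in \Q[z]$ have degree at least~$2$.
A number has {\em exact period $N$} for $g$ if it first returns to itself after $N$ applications of $g$, and its orbit is then an {\em $N$-cycle}.
By a theorem of Northcott~\cite{northcott}, $g$ has only finitely many rational cycles.
A conjecture of Morton and Silverman~\cite{MS} predicts that their lengths are bounded in terms of $\deg g$.

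For quadratic $g$, rational cycles of lengths $1$, $2$ and $3$ come in infinite families~\cite{WR}.
Morton~\cite{morton} excluded length~$4$, and Stoll~\cite{stoll} excluded length~$6$ under standard conjectures on an $L$-series.
Length~$5$ was settled by Flynn, Poonen and Schaefer~\cite[Theorem~1]{FPS}, and our purpose is to give a simpler proof of their result:

\begin{thm}
\label{main}
A rational number cannot have exact period~$5$ for a quadratic polynomial with rational coefficients.
\end{thm}

The proof in~\cite{FPS} has three steps.
First, Morton's trace polynomial for $5$-cycles is desingularized, giving the genus~$2$ curve
\begin{equation}
\label{curve}
	\calC: \quad y^2 = f(x) = x^6+8x^5+22x^4+22x^3+5x^2+6x+1.
\end{equation}
Second, a $2$-descent shows that the Jacobian $J$ of $\calC$ has rank~$1$ over $\Q$.
Third, the method of Chabauty and Coleman~\cite{chabauty,coleman} determines $\calC(\Q)$.
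McCallum and Poonen~\cite[Section~8]{MP} later shortened the third step, taking the rank as known.
The second step is the hard one.
In~\cite{FPS} it requires the fundamental units of a sextic field, the images of $J(\Q_2)$ and $J(\Q_{3701})$ under the descent map, and machine calculations of the splitting of~$2$ in number fields of degrees $10$ and~$12$.
Recent work on period~$5$, such as~\cite{panraksa}, still quotes the rank from~\cite{FPS}, and we know of no earlier proof that avoids a computer.

We keep this outline, but replace the first two steps.
In Sections~\ref{sums} and~\ref{model} we reach~(\ref{curve}) by multiplying out six products of cyclic sums.
No dynatomic or trace polynomial is needed.
In Sections~\ref{field} and~\ref{descent} we bound the rank.
The main observation is that a root $T$ of $f$ equals $-\theta^2$, where $\Z[\theta]$ is the ring of integers of $\Q(T)$.
The numbers that arise in the descent are polynomials in $T$, so $d/d\theta$ kills them modulo~$2$.
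On the other hand, a look at three units shows that the only units it kills are the squares and their negatives.
This one fact takes the place of the local images, the fundamental units and the auxiliary fields.
Section~\ref{padic} is the $3$-adic argument of~\cite{MP}, slightly rearranged and included for completeness.

Several ingredients of the descent are classical.
Evaluating divisors at $T$ is the $x-T$ map of Cassels~\cite{cassels}, which is also the basis of~\cite{FPS}.
We avoid the general theory of its kernel by imitating the proof of Gauss's principal genus theorem from Legendre's theorem on conics.
(See~\cite{dallaporta} for the link between genus theory and $2$-descent.)
Logarithmic derivatives of units go back to Kummer, and bounds for ranks in terms of class groups can be found in~\cite{BK} and~\cite{BPT}.

No result of~\cite{FPS} is assumed.
We use basic algebraic number theory, the Riemann--Roch and Mordell--Weil theorems, and two standard facts that are stated where they are needed: the additivity of lengths, and the existence of the $3$-adic logarithm on $J$.

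\section{Cyclic sums of a $5$-cycle}
\label{sums}

An affine change of variable over $\Q$ brings any quadratic polynomial to the form $g(z)=z^2+c$.
In this section and the next, we suppose that $c \in \Q$ and that $z_i$, for $i \in \Z/5\Z$, are distinct rational numbers with
\begin{equation}
\label{rule}
	z_i^2 = z_{i+1}-c.
\end{equation}
The first lemma is well known; compare~\cite{WR}.

\begin{lemma}
\label{even}
The denominator of $c$ is even.
\end{lemma}

\begin{proof}
Otherwise the $z_i$ lie in $\Z_2$, being roots of the monic polynomial $g^{\circ 5}(z)-z \in \Z_2[z]$.
Multiplying the five equations
	$$z_{i+2}-z_{i+1}=(z_{i+1}-z_i)(z_i+z_{i+1})$$
gives $\prod_i (z_i+z_{i+1})=1$.
So the five numbers $z_i+z_{i+1}$ are odd.
But their sum $2\sum_i z_i$ is even.
\end{proof}

Write $[jk\cdots]$ for the cyclic sum $\sum_i z_{i+j}z_{i+k}\cdots$, and put
\begin{gather*}
	s=[0], \qquad q=[00]=s-5c, \qquad a=[01], \qquad b=[02], \\
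	A=[012], \qquad B=[013], \qquad E=[0123].
\end{gather*}
The two quantities that matter are
	$$\alpha = q-a = \frac12 \sum_i (z_i-z_{i+1})^2, \qquad
	\beta = q-b = \frac12 \sum_i (z_i-z_{i+2})^2.$$
Both are positive.

\begin{lemma}
\label{quadrics}
We have
\begin{align}
\label{Q0}	2(\alpha+\beta)+25c &= 5s-s^2, \\
\label{Q1}	3(\alpha-\beta)(\alpha+\beta+12c) &= 3\alpha-\beta+2s(5\alpha-4\beta), \\
\label{Q2}	3(2\beta-\alpha)(\alpha+4c) &= 3\alpha+8\beta+2s(2\alpha-\beta).
\end{align}
\end{lemma}

\begin{proof}
The identity $s^2=q+2a+2b$ says that $2(\alpha+\beta)=5q-s^2$, which is~(\ref{Q0}).
We expand five more products, removing repeated indices by~(\ref{rule}).
For example, $[011]=[02]-c[0]=b-cs$.
This gives
{\small
\begin{alignat*}{2}
sa  &= 2A+B+[001]+[011] &&= 2A+B+q+b-2cs, \\
sb  &= A+2B+[002]+[022] &&= A+2B+a+b-2cs, \\
a^2 &= 2E+[0011]+2[0112] &&= 2E+a+2b-4cs-2cb+5c^2, \\
b^2 &= 2E+[0022]+2[0224] &&= 2E+2A+b-2cs-2ca+5c^2, \\
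ab  &= E+[0012]+[0013]+[0113]+[0114] &&= E+2B+q+a-2cs-2c(a+b).
\end{alignat*}}%
The first two lines yield
\begin{align*}
	3A &= 2sa-sb+a-b-2q+2cs, \\
	3B &= 2sb-sa-2a-b+q+2cs.
\end{align*}
Eliminating $E$ from the other three and inserting these values, we get
\begin{align*}
	3(a^2-b^2) &= a+5b+4q-10cs+6c(a-b)-2s(2a-b), \\
	3(a^2-2ab) &= 5a+10b-10q-8cs+15c^2+6c(2a+b)+4s(a-2b).
\end{align*}
Now substitute $a=q-\alpha$ and $b=q-\beta$, and use $q=s-5c$.
When collected on the right, the terms free of $\alpha$ and $\beta$ add up to $2(5q-s^2)$ in the first equation and to $5q-s^2$ in the second.
Replacing $5q-s^2$ by $2(\alpha+\beta)$ gives~(\ref{Q1}) and~(\ref{Q2}).
\end{proof}

\section{From a $5$-cycle to a point on $\calC$}
\label{model}

\begin{prop}
\label{reduction}
If a quadratic polynomial over $\Q$ has a rational $5$-cycle, then $y^2=f(x)$ has a rational solution with $x \ne 0,-3$.
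\end{prop}

\begin{proof}
If $\alpha=\beta$, then (\ref{Q1}), (\ref{Q2}) and (\ref{Q0}) give in turn $s=-1$, $\alpha+4c=3$ and $c=-2$, contrary to Lemma~\ref{even}.
So $\delta=\alpha-\beta$ is nonzero, and we may define $x \in \Q$ by
	$$\alpha=(x+2)\delta, \qquad \beta=(x+1)\delta.$$
After we cancel $\delta$ from the last two, the equations of Lemma~\ref{quadrics} become linear in $\delta$ and $c$:
\begin{align*}
	2(2x+3)\delta+25c &= 5s-s^2, \\
	3(2x+3)\delta+36c &= 2x+5+2(x+6)s, \\
	3x(x+2)\delta+12xc &= 11x+14+2(x+3)s.
\end{align*}
Eliminating $\delta$ from the first two, and then from the last two, we find
\begin{align}
\label{cformula}	3c &= -3s^2-(4x+9)s-4x-10, \\
\notag	12x(x+3)c &= 2(x^3+6x^2+3x-9)s+2x^3-13x^2-51x-42.
\end{align}
Hence, with $m=3x^3+16x^2+19x-3$ and $n=6x^3+25x^2+23x-14$,
\begin{equation}
\label{sformula}
	4x(x+3)s^2+2ms+n=0.
\end{equation}
Completing the square gives
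	$$\bigl(4x(x+3)s+m\bigr)^2 = m^2-4x(x+3)n = 9f(x),$$
so $f(x)$ is a rational square.
If $x=0$, then (\ref{sformula}) and (\ref{cformula}) give $s=-7/3$ and $c=-16/9$.
If $x=-3$, they give $s=10/3$ and $c=-64/9$.
Lemma~\ref{even} excludes both cases.
\end{proof}

\section{The number field $L=\Q(\theta)$}
\label{field}

Let $h(t)=t^6+2t^5-2t^4-6t^3-3t^2+1$.
It satisfies the identities
\begin{align}
\label{h1}	h(t) &= 1+t^2(t+1)^2(t^2-3), \\
\label{h2}	h(t) &= (t^3+2t^2+t+1)^2-2t(t+1)^4, \\
\label{h3}	h(t)h(-t) &= f(-t^2).
\end{align}
Let $\theta$ be a root of $h$, let $L=\Q(\theta)$, and let $\calO$ be the ring of integers of $L$.
By~(\ref{h1}), $\theta$ and $\theta+1$ are units of $\Z[\theta]$.
Put $\lambda=\theta^3+2\theta^2+\theta+1$.
By~(\ref{h2}), $\lambda^2$ is $2$ times a unit of $\Z[\theta]$.

\begin{lemma}
\label{ring}
The field $L$ has degree~$6$ and exactly two real places.
We have $\calO=\Z[\theta]$, with discriminant of absolute value $2^6 \cdot 3701$.
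The prime $3$ is inert, and $\calO/(\lambda) \cong \F_8$.
\end{lemma}

\begin{proof}
Modulo~$3$ we have $h=(t^3+t^2)^2+1$.
So every root generates a field containing $\F_9=\F_3(i)$, where $i^2=-1$, and every irreducible factor has even degree.
If $h$ were reducible modulo~$3$, it would therefore have a root $t=j \pm i$ with $j \in \F_3$.
But then $t^3+t^2=(j^2+j-1) \pm (2j-1)i$, and $j^2+j-1$ is never zero.
Thus $h$ is irreducible modulo~$3$, so $[L:\Q]=6$ and $3$ is inert.

By~(\ref{h2}), $h(t)>0$ for $t \le 0$.
By Descartes' rule of signs and $h(1)<0$, there are exactly two positive roots.

Next, $h'(t)=2t(t+1)k(t)$ with $k=3t^3+2t^2-6t-3$, and the resultant of $h$ and $k$ is $\pm 3701$.
(With $r=185t^2+354t+60$, Euclid's algorithm reads $81h \equiv -r \bmod k$, then $185^2k \equiv 81(78t-755) \bmod r$, and finally $78^2\,r(755/78)=185^2 \cdot 3701$.)
So $h$ has discriminant $\pm 2^6 \cdot 3701$.
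As $3701$ is prime, $\Z[\theta]$ is maximal away from~$2$.
Finally,
	$$\Z[\theta]/(\lambda)=\F_2[t]/(t^3+t+1) \cong \F_8.$$
So the only maximal ideal of $\Z[\theta]$ above~$2$ is the principal ideal $(\lambda)$, and $\Z[\theta]$ is maximal at~$2$ as well.
\end{proof}

It was remarked in~\cite{FPS} that Minkowski's bound is small enough for the next lemma to be checked directly.

\begin{lemma}
\label{classnumber}
Every ideal of $\calO$ is principal.
\end{lemma}

\begin{proof}
Minkowski's bound is $(6!/6^6)(4/\pi)^2 \cdot 8\sqrt{3701}<13$.
The primes above $2$ and $3$ are principal, so only primes of norm $5$, $7$ or $11$ remain.
These correspond to roots of $h$ modulo $5$, $7$ or $11$.
From~(\ref{h1}) we get $h(\pm5) \equiv 1 \pmod{11}$ and the following values.
\begin{center}
\medskip
\begin{tabular}{|c||c|c|c|c|c|c|c|c|c|}
\hline
$t$	& $-4$ & $-3$ & $-2$ & $-1$ & $0$ & $1$ & $2$ & $3$ & $4$ \\ \hline
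$h(t)$	& $1873$ & $217$ & $5$ & $1$ & $1$ & $-7$ & $37$ & $865$ & $5201$ \\ \hline
\end{tabular}
\medskip
\end{center}
So the primes in question are $(5,\theta+2)$, $(7,\theta-1)$ and $(7,\theta+3)$.
They contain $\theta+2$, $\theta-1$ and $\theta^2-2$, respectively.
These elements have norms $h(-2)=5$, $h(1)=-7$ and $h(\sqrt2)h(-\sqrt2)=f(-2)=-7$, so they are generators.
\end{proof}

We come to the key point.

\begin{prop}
\label{key}
Suppose that $w \in \Z[\theta^2]$ is prime to~$2$ and that $w\calO$ is the square of an ideal.
Then $w$ or $-w$ is a square in $\calO$.
\end{prop}

\begin{proof}
Let $\tau$ be the image of $\theta$ in $\calO/(\lambda)=\F_8$, so that $\tau^3=\tau+1$.
Since $h' \equiv 0 \pmod 2$, there is a well-defined derivation
	$$\partial: \calO \longrightarrow \F_8, \qquad \partial\bigl(G(\theta)\bigr)=G'(\tau) \quad \text{for } G \in \Z[t].$$
It vanishes on $\Z[\theta^2]$ and on all squares.
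Hence $\varepsilon \mapsto \partial\varepsilon/\varepsilon$ defines a homomorphism
	$$\ell: \calO^\ast/\{\pm1\}\calO^{\ast2} \longrightarrow (\F_8,+).$$
By Lemma~\ref{ring} and Dirichlet's unit theorem, $\calO^\ast \cong \{\pm1\} \times \Z^3$, so both groups have order~$8$.

By~(\ref{h1}), $h(t) \equiv -(t+1)$ modulo $t^2+t-1$.
So $\theta^2+\theta-1$ divides $\theta+1$ and is a unit.
The values of $\ell$ at $\theta$, $\theta+1$ and $\theta^2+\theta-1$ are
	$$\frac1\tau=\tau^2+1, \qquad \frac1{\tau+1}=\tau^2+\tau, \qquad \frac1{\tau^2+\tau+1}=\tau^2.$$
These span $\F_8$ over $\F_2$, so $\ell$ is an isomorphism.

By Lemma~\ref{classnumber}, $w=\varepsilon\xi^2$ with $\varepsilon$ a unit and $\xi \in \calO$ prime to $\lambda$.
Then $0=\partial w=\xi^2\,\partial\varepsilon$ in $\F_8$.
Thus $\ell(\varepsilon)=0$, and one of $\pm\varepsilon$ is a square.
\end{proof}

\section{Bounding the rank of $J(\Q)$}
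\label{descent}

Put $T=-\theta^2$.
By~(\ref{h3}), $f(T)=0$.
Since $f(0)=f(-3)=1$, both $T$ and $T+3$ are units of $\Z[T]$.
By~(\ref{h1}), $(\theta+1)^2=-1/(T(T+3))$, so $2\theta=(\theta+1)^2+T-1$ lies in $\Z[T]$.
It follows that $L=\Q(T)$, that $f$ is irreducible, and that
\begin{equation}
\label{oddpart}
	\Z[T][1/2]=\calO[1/2].
\end{equation}

We will use the following fact~\cite[Section~1.2 and Appendix~A.3]{fulton}.
If $\Lambda$ is a one-dimensional Noetherian local domain with fraction field $K$, then the function $\ord_\Lambda(w)=\length(\Lambda/w\Lambda)$ on nonzero $w \in \Lambda$ extends to a homomorphism $K^\ast \to \Z$.

\begin{lemma}
\label{square}
Let $u \in \Z[x]$ be primitive and irreducible, of degree $1$ or~$2$.
If $f$ is a square in $\Q[x]/(u)$, then $u$ or $-u$ is a square in $\Q[x]/(f)$.
\end{lemma}

\begin{proof}
We check that $w=u(T)$ satisfies the hypotheses of Proposition~\ref{key}.
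The image $\tau^2$ of $T$ in $\F_8$ has degree~$3$ over $\F_2$, while $u \bmod 2$ is nonzero of degree at most~$2$.
So $u(T)$ is prime to~$2$.

Let $\fp$ be a prime of $\calO$ dividing $u(T)$, and let $\fm$ be its preimage in $\Z[x]$ under $x \mapsto T$.
By~(\ref{oddpart}), $\Z[x]_\fm/(f)=\calO_\fp$.
The ring $\Lambda=\Z[x]_\fm/(u)$ is a one-dimensional Noetherian local domain with fraction field $\Q[x]/(u)$.
Therefore
	$$v_\fp\bigl(u(T)\bigr)=\length\bigl(\Z[x]_\fm/(f,u)\bigr)=\ord_\Lambda(f).$$
This is even, because $f$ is a nonzero square in $\Q[x]/(u)$.
\end{proof}

The next lemma is a case of Legendre's theorem over $\Q[x]$.

\begin{lemma}
\label{legendre}
Let $u \in \Q[x]$ have degree $d=1$ or $2$.
Suppose that $f \equiv v^2 \pmod u$ and $u \equiv w^2 \pmod f$ with $v,w \in \Q[x]$.
Then $X^2-fY^2=uZ^2$ has a solution in $\Q[x]$ with $Z \ne 0$.
\end{lemma}

\begin{proof}
The triples $(X,Y,Z)$ of polynomials of degrees at most $d+2$, $d-1$ and $2$ form a vector space of dimension $2d+6$.
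The congruences
	$$X \equiv vY \pmod u, \qquad X \equiv wZ \pmod f$$
impose $d+6$ linear conditions.
If $d=2$, impose one more: the coefficient of $x^4$ in $X$ should equal that of $x$ in $Y$.
In either case there is a nonzero solution.
For it, $X^2-fY^2-uZ^2$ is divisible by $uf$ and has degree less than $d+6$, so it is zero.
Since $f$ is not a square in $\Q(x)$, we have $Z \ne 0$.
\end{proof}

From here on, $\calC$ denotes the smooth projective model of~(\ref{curve}).
It has two rational points $\infty^\pm$ at infinity, at which $y/x^3=\pm1$.

\begin{thm}
\label{rank}
The rank of $J(\Q)$ is at most~$1$.
\end{thm}

\begin{proof}
Let $R$ be the Dedekind domain $\Q[x,y]/(y^2-f)$, and denote the automorphism $y \mapsto -y$ by a bar.
Since $\calC$ has a rational point, $J(\Q)$ is the group of classes of rational divisors of degree~$0$.
Discarding the points at infinity gives
	$$J(\Q)/\langle[\infty^+-\infty^-]\rangle \cong \Cl(R).$$
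This group is finitely generated, by the Mordell--Weil theorem.
We show that each of its elements is a square, which forces it to be finite.

By Riemann--Roch, every element of $J(\Q)$ has the form $[D-\infty^+-\infty^-]$ with $D$ rational and effective of degree~$2$.
So $\Cl(R)$ is generated by primes $\fP$ with $[R/\fP:\Q] \le 2$.
Such a prime lies over a primitive irreducible $u \in \Z[x]$ of degree $1$ or~$2$.
If $f$ is not a square modulo $u$, then $\fP=uR$ is principal.

Otherwise $\fP\overline{\fP}=uR$.
After a change of sign of $u$ if necessary, Lemmas~\ref{square} and~\ref{legendre} provide a function $\varphi=(X+Yy)/Z$ with $\varphi\overline{\varphi}=u$.
The fractional ideal $\fa=\varphi^{-1}\fP$ then satisfies $\overline{\fa}=\fa^{-1}$.
Writing $\fa=\fb\fc^{-1}$ with $\fb$ and $\fc$ integral and coprime, we see that $\fc=\overline{\fb}$.
Since $\fb\overline{\fb}$ is principal, the class of $\fP$ is that of $\fb^2$.
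\end{proof}

\section{Chabauty's method at the prime $3$}
\label{padic}

By Lemma~\ref{ring} and~(\ref{oddpart}), $f$ is irreducible modulo~$3$, so $\calC$ has good reduction at~$3$.
We need the basic property of $3$-adic integration on such a curve~\cite[Sections~4 and~5]{MP}.
There is a homomorphism $\log: J(\Q_3) \to \Q_3^2$ such that, whenever $P,Q \in \calC(\Q_3)$ have the same reduction,
	$$\log[Q-P]=\left(\int_P^Q\frac{dx}{y},\ \int_P^Q\frac{x\,dx}{y}\right).$$
Here the differentials are expanded in a parameter on the residue disc and integrated term by term.
By Theorem~\ref{rank}, any two vectors in $\log J(\Q)$ are linearly dependent.

\begin{thm}
\label{points}
We have $\calC(\Q)=\{(0,\pm1),\,(-3,\pm1),\,\infty^\pm\}$.
\end{thm}

\begin{proof}
Since $f(\pm1) \equiv 2 \pmod 3$, a rational point reduces to $(0,\pm1)$ or to $\infty^\pm$.
By the symmetry $y \mapsto -y$, it is enough to treat the residue discs of $(0,1)$ and $\infty^+$.

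The first disc consists of the points $P_t$ with $x=3t$ and $y \equiv 1 \pmod 3$, for $t \in \Z_3$.
On it, $1/y=\sum_{n \ge 0}e_nx^n$ with $e_n \in \Z_3$, $e_0=1$ and $e_1=-3$.
Thus
	$$\log[P_t-P_0]=\left(3t\,U(t),\ \tfrac92t^2\,V(t)\right),$$
where
	$$U(t)=\sum_{n \ge 0}\frac{3^ne_n}{n+1}\,t^n, \qquad V(t)=\sum_{n \ge 0}\frac{2 \cdot 3^ne_n}{n+2}\,t^n.$$
Both series converge on $\Z_3$ and are congruent to~$1$ modulo~$3$, coefficient by coefficient.
(For the linear term of $V$, this uses $e_1=-3$.)
The rational point $P_{-1}=(-3,1)$ supplies the vector
	$$\mathbf{v}=\left(-3U(-1),\ \tfrac92V(-1)\right) \in \log J(\Q).$$
If $P_t$ is rational and $t \ne 0$, then the dependence of $\log[P_t-P_0]$ and $\mathbf{v}$ says that $t$ is a zero of
	$$F(t)=V(-1)\,U(t)+U(-1)\,t\,V(t).$$
Now $F \equiv 1+t \pmod 3$ coefficient by coefficient, so $|F(t)-F(t')|_3=|t-t'|_3$ for all $t,t' \in \Z_3$.
Hence $t=-1$ is the only zero, and the rational points of this disc are $(0,1)$ and $(-3,1)$.

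On the disc of $\infty^+$ we use the parameter $w=1/x \in 3\Z_3$.
Here
	$$\frac{dx}{y}=-w\,G(w)\,dw, \qquad \frac{x\,dx}{y}=-G(w)\,dw,$$
where $G(w)=(w^6f(1/w))^{-1/2} \in 1+w\Z_3[[w]]$.
Let $P$ be a point of this disc with $w \ne 0$.
Since $|w^n/n|_3<|w|_3$ for all $n \ge 2$, the second coordinate of $\log[P-\infty^+]$ has absolute value $|w|_3$, and the first is strictly smaller.
In $\mathbf{v}$, the first coordinate is strictly larger than the second.
The two vectors are therefore independent, and $P$ is not rational.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{reduction}, a rational $5$-cycle would give an affine rational point of $\calC$ with $x \ne 0,-3$.
By Theorem~\ref{points}, there is no such point.
\end{proof}

\end{document}
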